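# Loop models, random matrices and property (T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** At small coupling, the loop equations of a multi-matrix model have a unique solution, and it generates a free group factor. We show that the von Neumann algebra can change at strong coupling. For one quartic potential, and for a Temperley–Lieb potential in two matrices, the loop equations have a continuum of solutions generating pairwise non-isomorphic II₁ factors. None of these factors embeds in a free group factor. The solutions are large $N$ limits of metastable phases of the matrix model. Each is also the limit of an unconditioned model with a continuous potential.

## 1. Introduction

Loop models on random planar maps can be computed by matrix integrals, and the answer can be read as a trace on an algebra of diagrams. Guionnet, Jones, Shlyakhtenko and Zinn-Justin [GJSZ] developed this picture for subfactor planar algebras. We start from its simplest instance, the $O(n)$ model.

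Let $\mathcal A_n$ be the algebra of polynomials in self-adjoint non-commuting variables $x_1,\dots,x_n$. A Temperley–Lieb diagram $T$ with $2p$ boundary points defines the polynomial
$$P_T=\sum x_{i_1}\cdots x_{i_{2p}},$$
where the indices are equal at the two ends of each string. These polynomials span a $*$-subalgebra $\mathrm{TL}_n$. It contains the cup $c=\sum_i x_i^2$ and is stable under $P\mapsto\sum_i x_iPx_i$.

Let $\gamma_N$ be the law of $n$ independent GUE matrices, with density proportional to $e^{-N\operatorname{Tr}c(X)/2}$. For a self-adjoint $V\in\mathcal A_n$ with $\operatorname{Tr}V(X)\ge0$, and $t\geq0$, put
$$d\mu_t^N(X)=\frac1{Z_t^N}\,e^{-tN\operatorname{Tr}V(X)}\,d\gamma_N(X).$$
The choice $V=c^2$ gives the $O(n)$ model. Other elements of $\mathrm{TL}_n$ give other loop models of fugacity $n$.

By a *law* we mean a tracial state $\tau$ on $\mathcal A_n$ with $\tau(x_i^{2k})\le R^{2k}$ for some $R$ and all $i,k$. It generates a von Neumann algebra $W^*(\tau)$. The large $N$ limit of the model is governed by the Schwinger–Dyson, or loop, equation
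$$\tau\otimes\tau(\partial_iP)=\tau\big(P\,(x_i+tD_iV)\big),\qquad P\in\mathcal A_n,\ 1\le i\le n. \tag{1}$$
On a monomial $q$, we have $\partial_iq=\sum_{q=q_1x_iq_2}q_1\otimes q_2$ and $D_iq=\sum_{q=q_1x_iq_2}q_2q_1$. As in [GJSZ], a law solving (1) is called a *free Gibbs state*.

For small $t$ the situation is well understood.

1. Equation (1) has a unique suitably bounded solution. It is the limit of the matrix model and is given by a sum over planar diagrams [GMS06, GJSZ].
2. This solution generates the free group factor $L(\mathbb F_n)$ [GS14]. There are versions of this theorem for planar algebras [Ne15] and for a class of convex potentials [Je22].

For every $t$ and $n\geq2$, a solution of (1) has finite free Fisher information. It therefore generates a II₁ factor without property $\Gamma$ [Da10].

The authors of [GJSZ] ask how the critical behavior of a loop model is reflected in its state. The most basic form of this question is whether the von Neumann algebra can change at all as the coupling grows. The goal of this paper is to show that it can, and that one equation then has a continuum of different factors among its solutions.

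### 1.1. Free Gibbs states at strong coupling

**Theorem 1.** *There exist*

- *(i) an integer $n$ and a self-adjoint $V\in\mathcal A_n$ of degree four, and*
- *(ii) for every $n\ge2$, a self-adjoint $V\in\mathrm{TL}_n$,*

*with $\operatorname{Tr}V(X)\geq0$ for all Hermitian $X$ and with the following property. For every large enough $t$, equation (1) has solutions $\tau_\theta$, indexed by the irrational $\theta\in(0,1)$, whose II₁ factors $M_\theta=W^*(\tau_\theta)$ satisfy:*

*(a) $M_\theta$ does not embed in any tracial von Neumann algebra with the Haagerup property. In particular, it does not embed in a free group factor.*

*(b) A tracial von Neumann algebra with separable predual contains a copy of $M_\theta$ for at most countably many $\theta$. In particular, the $M_\theta$ fall into a continuum of isomorphism classes.*

*In case (ii), statements (a) and (b) already hold for the subalgebra of $M_\theta$ generated by $\mathrm{TL}_n$.*

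In the language of free entropy, tuples with polynomial conjugate variables need not generate free group factors. This remains true when the conjugate variables have degree three, or when there are only two variables.

### 1.2. Random matrix models

These solutions come from the matrix model itself. For a tuple $X$ of matrices, write $\tau_X(P)=\operatorname{tr}P(X)$, where $\operatorname{tr}$ is the normalized trace. We will construct open, unitarily invariant sets of tuples, called *wells*. Each is surrounded by an energy barrier of order $N^2$.

**Theorem 2.** *Let $V,t,\theta$ be as in Theorem 1. There are sizes $N_l\to\infty$ and wells $\mathcal W_l$ such that, under $\mu_t^{N_l}$ conditioned on $\mathcal W_l$, the empirical law $\tau_X$ converges in distribution. Almost every value of the limit solves (1) and can be taken as $\tau_\theta$.*

The conditioning can be removed if one allows a continuous potential. Let $\mathfrak A_K$ be the universal unital C\*-algebra generated by $n$ self-adjoint elements of norm at most $K$.

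**Theorem 3.** *For almost every limit $\tau$ in Theorem 2, there are $K$ and a self-adjoint $W\in\mathfrak A_K$ with the following property. Under the probability measures proportional to*
$$\mathbf 1_{\max_i\|X_i\|\le K}\;e^{-N\operatorname{Tr}W(X)}\,d\gamma_N(X),$$
*the empirical law converges in probability to $\tau$ along a sequence of sizes.*

We do not know whether an unconditioned model with a *polynomial* potential can converge to such a law. Also, Theorem 1(ii) concerns integer fugacity, and we do not claim that its solutions are $O(n)$-invariant.

### 1.3. Kazhdan groups and matrix models

Our potentials vanish on the unitary representations of a group with property (T). Irreducible finite-dimensional representations of such a group are isolated [Wa75]. We show that they are also separated from all *approximate* representations by a barrier that does not depend on the dimension. Thermal noise cannot cross this barrier at strong coupling. The limit therefore solves (1) while staying close to an exact representation, and property (T) then moves that representation into an amplification of $W^*(\tau)$.

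The last step is an instance of Popa's intertwining technique [Po06]. Dabrowski and Ioana [DI16] studied small free perturbations of the generators of a factor by related methods. Such perturbations have finite Fisher information, but do not come with a polynomial potential.

The deduction of (a) from rigidity is the argument of Connes and Jones [CJ85]. The deduction of (b) is the separability argument of Ozawa [Oz04], applied to a family of twisted groups of the kind used by Nicoara, Popa and Sasyk [NPS07]. Bounding moments through the loop equations is a method of Guionnet and Maurel-Segala [GMS22]. Theorem 3 adapts a classical theorem on equilibrium states [IP84] to the free pressure of Hiai [Hi05].

### 1.4. List of notations

- $c$: the cup $\sum_i x_i^2$.
- $m_r(X)$: the moment $\operatorname{tr}\big(c(X)^{r/2}\big)$.
- $\|\cdot\|_p$: the $L^p$ norm for the normalized trace. The operator norm is $\|\cdot\|$, and $\|X\|=\max_i\|X_i\|$.
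- $\Gamma,\ s_j,\ \kappa$: a Kazhdan group, its generators and its Kazhdan constant (§2.1).
- $H$: the polynomial measuring the failure of the relations of $\Gamma$ (§2.1).
- $\rho_\pi$: the distance to the conjugacy class of a representation $\pi$ (§2.1).
- $\mathcal W,\ \mathcal S,\ \nu$: a well, its outer shell and the conditioned Gibbs measure (§2.2).
- $Y_{i,P}$: the error in the loop equation (§2.5).

## 2. From Kazhdan groups to matrix models

In this section we attach matrix models to any finitely presented Kazhdan group. We first establish the barrier. We then derive the loop equation inside a well, and finally identify a rigid part of the limit.

### 2.1. Kazhdan groups

Let $\Gamma$ be a finitely presented group with property (T), and let $z$ be a central element. Take as generators $s_1,\dots,s_d$ all the elements of a large ball in a Cayley graph. Then $\Gamma$ is presented by the relations $s_is_j=s_k$ that hold among them. Let $\mathcal T$ be the set of these triples $(i,j,k)$.

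Property (T) provides $\kappa>0$ with the following property [BHV]. In every unitary representation of $\Gamma$, the projection $\Pi$ onto the invariant vectors satisfies
$$\|\xi-\Pi\xi\|\le\kappa^{-1}\Big(\sum_j\|s_j\xi-\xi\|^2\Big)^{1/2}. \tag{2}$$
We put $\varepsilon=\kappa/2$.

For a $d$-tuple $A$ of elements of a $*$-algebra, define
$$H(A)=\sum_j(A_j^*A_j-1)^2+\sum_{(i,j,k)\in\mathcal T}(A_iA_j-A_k)^*(A_iA_j-A_k).$$
A tuple of matrices has $\operatorname{tr}H(A)=0$ exactly when it defines a unitary representation of $\Gamma$. For a representation $\pi:\Gamma\to U(N)$ and $A\in M_N(\mathbb C)^d$, put
$$\rho_\pi(A)=\min_{u\in U(N)}\Big(\sum_j\|A_j-u\pi(s_j)u^*\|_2^2\Big)^{1/2}.$$

**Definition.** A tracial von Neumann algebra $M$ *carries* $\theta\in\mathbb R/\mathbb Z$ if there are an integer $k$, a non-zero projection $f\in M_k(M)$ and a homomorphism
$$\psi:\Gamma\to U\big(fM_k(M)f\big)\quad\text{with}\quad\psi(z)=e^{2\pi i\theta}f.$$

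If $M$ carries $\theta$, so does every algebra in which $M$ embeds.

### 2.2. Definition of the matrix models

Call a self-adjoint polynomial $V$ *confining* if
$$V=Lc^h+U,\qquad L>0,\quad h\ge2,\quad\deg U\le2h,$$
and the absolute values of the coefficients of degree $2h$ in $U$ add up to at most $L/4$.

A *Kazhdan model* consists of polynomials $y_1,\dots,y_d\in\mathcal A_n$, a constant $R_0$, and a confining potential
$$V=H(y_1,\dots,y_d)+V_0,$$
where $\operatorname{tr}V_0(X)\ge0$ for all Hermitian tuples $X$.

A *ground state* of size $N$ is a Hermitian tuple $X^0$ such that $\|X^0\|\le R_0$, $\operatorname{tr}V(X^0)=0$, and the representation $\pi(s_j)=y_j(X^0)$ is irreducible. Its *well* and *shell* are
$$\mathcal W=\{X:\rho_\pi(y(X))<\varepsilon\},\qquad\mathcal S=\{X:\varepsilon/2\le\rho_\pi(y(X))<\varepsilon\}.$$
Let $\nu$ be $\mu_t^N$ conditioned on $\mathcal W$. By Schur's lemma, $\pi(z)$ is a scalar.

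### 2.3. The main result

**Proposition 4.** *For every Kazhdan model there is $t_0$ such that the following holds for $t\ge t_0$. Take ground states of sizes $N_l\to\infty$, with representations $\pi_l$ satisfying $\pi_l(z)\to e^{2\pi i\theta}$, and let $\nu_l$ be the conditioned measures. Along a subsequence, $\tau_X$ converges in distribution under $\nu_l$. The limit $\tau$ almost surely has these two properties:*

*(a) it is a law solving (1);*

*(b) every von Neumann subalgebra of $W^*(\tau)$ containing $y_1,\dots,y_d$ carries $\theta$.*

### 2.4. The energy barrier

**Lemma 5.** *There is $\eta>0$ such that, for every $N$, every irreducible $\pi:\Gamma\to U(N)$ and every $A\in M_N(\mathbb C)^d$,*
$$\varepsilon/2\le\rho_\pi(A)\le\varepsilon\quad\Longrightarrow\quad\operatorname{tr}H(A)\ge\eta.$$

*Proof.* Otherwise there are $\pi_l$ and $A^l$ with $\rho_{\pi_l}(A^l)\in[\varepsilon/2,\varepsilon]$ and $\operatorname{tr}H(A^l)\to0$. Conjugating $\pi_l$, we may assume that the minimum defining $\rho_{\pi_l}$ is attained at $u=1$.

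Write $A_j^l=U_j^l|A_j^l|$ with $U_j^l$ unitary. Since $(a-1)^4\le(a^2-1)^2$ for $a\ge0$, we have $\|A_j^l-U_j^l\|_4\to0$. By Hölder's inequality, $\|U_i^lU_j^l-U_k^l\|_2\to0$ for $(i,j,k)\in\mathcal T$.

Let $\mathcal M$ be a tracial ultraproduct of the matrix algebras. The $U^l$ define a representation $\pi':\Gamma\to U(\mathcal M)$, and the $\pi_l$ define a representation $\pi$. They satisfy
$$\sum_j\|\pi'(s_j)-\pi(s_j)\|_2^2\le\varepsilon^2.$$
Let $\Gamma$ act on $L^2(\mathcal M)$ by $\xi\mapsto\pi'(g)\xi\pi(g)^*$. By (2), there is an invariant vector within distance $1/2$ of the vector $1$. The partial isometry $v\in\mathcal M$ in its polar decomposition is non-zero and satisfies $\pi'(g)v=v\pi(g)$. In particular, $v^*v$ commutes with $\pi(\Gamma)$.

Now apply (2) to the conjugation action of $\pi_l$ on matrices. Its invariant vectors are the scalars, so
$$\|b-\operatorname{tr}b\|_2\le\kappa^{-1}\Big(\sum_j\|[\pi_l(s_j),b]\|_2^2\Big)^{1/2}$$
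for every matrix $b$. Hence $\pi(\Gamma)'\cap\mathcal M=\mathbb C$. It follows that $v^*v=1$, so $v$ is unitary. Lifting $v$ to a sequence of unitary matrices gives $\rho_{\pi_l}(A^l)\to0$ along the ultrafilter, a contradiction. ∎

**Lemma 6.** *There is $t_0\geq1$ such that, for $t\ge t_0$ and every ground state,*
$$\mathbf 1_{\mathcal S}\,\nu\le e^{-N^2}\gamma_N\qquad\text{and}\qquad\nu\le e^{C_tN^2}\gamma_N,$$
*where $C_t$ does not depend on the ground state.*

*Proof.* Let $B_r=\{X:\|X\|\le r\}$. On norm-bounded sets, polynomials are Lipschitz in the operator norm, uniformly in $N$. So there is $r>0$, independent of the ground state, such that $X^0+B_r\subset\mathcal W$ and $\operatorname{tr}V\le\eta/2$ on $X^0+B_r$.

Choose $K\ge r$ with $\gamma_N(B_K)\ge1/2$ for all $N$. Scaling gives $\gamma_N(B_r)\ge\frac12(r/K)^{nN^2}$. Since $B_r$ is symmetric, translating the Gaussian density and applying Jensen's inequality gives
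$$\gamma_N(X^0+B_r)\ge e^{-nR_0^2N^2/2}\,\gamma_N(B_r)\ge e^{-C_0N^2}$$
for a constant $C_0$. Therefore
$$\int_{\mathcal W}e^{-tN\operatorname{Tr}V}d\gamma_N\ge e^{-(t\eta/2+C_0)N^2}.$$
We have $\operatorname{tr}V\ge0$ everywhere, and $\operatorname{tr}V\ge\eta$ on $\mathcal S$ by Lemma 5. Both claims follow, with $C_t=t\eta/2+C_0$ and $t_0=\max\{1,\,2(C_0+1)/\eta\}$. ∎

### 2.5. Schwinger–Dyson equations in a well

For $P\in\mathcal A_n$, put
$$Y_{i,P}(X)=\tau_X\otimes\tau_X(\partial_iP)-\tau_X\big(P(x_i+tD_iV)\big).$$

**Lemma 7.** *Fix $t\ge t_0$. For all $r,i,P$, uniformly over ground states,*
$$\int m_r\,d\nu=O(1),\qquad\int|Y_{i,P}|^2\,d\nu=O(N^{-2}).$$

*Proof.* By linearity we may take $P$ self-adjoint. Let $\nabla$ denote differentiation along the vector field that moves $X_i$ in the direction $P(X)$. The divergence of this field is $N^2\tau_X\otimes\tau_X(\partial_iP)$. Integration by parts therefore gives
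$$\int\big(Y_{i,P}F+N^{-2}\nabla F\big)\,d\mu_t^N=0 \tag{3}$$
whenever $F$ is locally Lipschitz and both $F$ and $\nabla F$ have polynomial growth.

Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\varepsilon/2]$ and to $0$ on $[\varepsilon,\infty)$. Let $G$ be a fixed polynomial in normalized traces. Apply (3) to
$$F=\chi\big(\rho_\pi(y(X))\big)\,G(X).$$
The terms produced by $1-\chi$ and by the derivative of $\chi$ are supported in $\mathcal S$. Since $\rho_\pi$ is $1$-Lipschitz, they are bounded by a fixed polynomial in $\|X\|$. The moments of $\|X\|$ under $\gamma_N$ are bounded in $N$, so Lemma 6 yields
$$\int\big(Y_{i,P}G+N^{-2}\nabla G\big)\,d\nu=O(e^{-N^2}). \tag{4}$$

Take first $G=1$. Then $\int Y_{i,P}\,d\nu=O(e^{-N^2})$. Integrate inequality (5) of the Appendix, using the Hölder bound $m_am_{2k-a}\le m_{2k}$. This gives
$$\int m_{2k+2h}\,d\nu\le C(2k+1)\int m_{2k}\,d\nu+C^{k+1}+O(e^{-N^2}).$$
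Induction over $k=0,h,2h,\dots$ proves the first estimate.

Now take $G=\overline{Y_{i,P}}$. Then $\nabla G$ is a fixed polynomial in normalized traces. By Hölder's inequality it is bounded by a constant times $1+m_r$, for some $r$. The second estimate follows from (4) and the first. ∎

### 2.6. Proof of Proposition 4

For $X\in\mathcal W_l$, choose measurably a unitary $u$ attaining $\rho_{\pi_l}(y(X))$. Evaluation at $X$ and $u\pi_lu^*$ defines a tracial state $\sigma_X$ on the free product $\mathcal A_n*\mathbb C[\Gamma]$.

By Lemma 7 and Hölder's inequality, the values of $\sigma_X$ on words and the numbers $m_r(X)$ form a countable tight family. Pass to a subsequence along which they converge jointly in distribution. By Skorokhod's representation we may assume almost sure convergence. Let $\sigma$ be the limit, and let $\tau$ be its restriction to $\mathcal A_n$.

Each $Y_{i,P}$ is a polynomial in the moments, and tends to zero in probability by Lemma 7. Thus $\tau$ almost surely solves (1). By Lemma 9(b), there is $R$ with $\tau(x_i^{2k})\le R^{2k}$ for all $k$. This proves (a).

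Since $\sigma$ is tracial, these bounds show that the $x_i$ act as bounded operators in its GNS representation. We obtain a tracial von Neumann algebra $\widetilde M\supset W^*(\tau)$ and a representation $\pi:\Gamma\to U(\widetilde M)$ with
$$\pi(z)=e^{2\pi i\theta},\qquad\sum_j\|y_j-\pi(s_j)\|_2^2\le\varepsilon^2.$$

Let $M\subset W^*(\tau)$ contain the $y_j$. Consider the basic construction $\langle\widetilde M,e\rangle$ for $M\subset\widetilde M$, with its semifinite trace $\operatorname{Tr}$. Then $\operatorname{Tr}e=1$, and
$$\|\pi(s_j)e\pi(s_j)^*-e\|_{2,\operatorname{Tr}}^2=2\|\pi(s_j)-E_M\pi(s_j)\|_2^2\le2\|\pi(s_j)-y_j\|_2^2.$$
Apply (2) to the conjugation action on $L^2(\langle\widetilde M,e\rangle,\operatorname{Tr})$. It gives $\|e-\Pi e\|_{2,\operatorname{Tr}}\le1/\sqrt2$, so $\Pi e\ne0$. Moreover $\Pi e$ is positive, because it lies in the closed convex hull of the orbit of $e$. One of its spectral projections $f$ is therefore non-zero, has finite trace and commutes with $\pi(\Gamma)$.

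The algebra $\langle\widetilde M,e\rangle$ is a corner of $M\bar\otimes B(\ell^2)$. Cutting by a central projection, we may assume that the center-valued trace of $f$ is bounded. Then $f$ is equivalent to a projection of $M_k(M)$ for some $k$. The homomorphism $\psi(g)=f\pi(g)$ shows that $M$ carries $\theta$. ∎

## 3. Von Neumann algebras of a few models

We now choose a group for which $\theta$ is a useful invariant. We then exhibit the two potentials of Theorem 1.

### 3.1. The Jacobi group

Let $\omega$ be the standard symplectic form on $\mathbb Z^4$. Let $\Gamma$ be the set $\mathbb Z\times\mathbb Z^4\times\mathrm{Sp}_4(\mathbb Z)$ with the product
$$(a,v,g)(a',v',g')=\big(a+a'+\omega(v,gv'),\ v+gv',\ gg'\big).$$
The element $z=(1,0,1)$ is central, and $z^2$ is a commutator.

The group $\Gamma$ is finitely presented, as an extension of finitely presented groups. Its quotient $\mathbb Z^4\rtimes\mathrm{Sp}_4(\mathbb Z)$ has property (T), and its abelianization is finite. A central extension of a Kazhdan group with finite abelianization is Kazhdan, so $\Gamma$ has property (T). See [BHV, §§1.5, 1.7] for these facts.

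If $z$ acts as $e^{2\pi i\theta}$ in a representation of dimension $N$, taking determinants gives $2N\theta\in\mathbb Z$. In particular, this cannot happen for irrational $\theta$.

Fix an irrational $\theta\in(0,1)$. For odd primes $p$, choose integers $0<a_p<p$ with $a_p/p\to\theta$. In the reduction of $\Gamma$ modulo $p$, the element $z$ is central of order $p$. This finite group therefore has an irreducible representation $\pi_p$ with
$$\pi_p(z)=e^{2\pi ia_p/p}.$$
Its dimension is a multiple of $p$, and so tends to infinity.

**Lemma 8.** *Let $M$ be a tracial von Neumann algebra.*

*(a) If $M$ carries an irrational $\theta$, it does not have the Haagerup property.*

*(b) If $M$ has separable predual, it carries at most countably many $\theta$.*

*Proof.* (a) Let $\psi:\Gamma\to U(fM_k(M)f)$ be as in the definition, and write $\tau$ for the trace on $M_k(M)$. Suppose that $M$ has the Haagerup property. Then $M_k(M)$ has normal unital trace-preserving completely positive maps $\Phi_\alpha$ that are compact on $L^2$ and tend to the identity pointwise in $\|\cdot\|_2$.

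Let $\xi_\alpha$ be the cyclic vector in the bimodule $\mathcal H_\alpha$ of $\Phi_\alpha$. The group $\Gamma$ acts on $f\mathcal H_\alpha f$ by conjugation. The coefficient of the vector $f\xi_\alpha f$ is
$$\varphi_\alpha(g)=\tau\big(\Phi_\alpha(\psi(g))\psi(g)^*\big).$$
It tends to $\tau(f)$ for each $g$, and hence uniformly in $g$ by (2). Thus
$$\sup_g\|\Phi_\alpha(\psi(g))-\psi(g)\|_2^2\le\sup_g\big(2\tau(f)-2\operatorname{Re}\varphi_\alpha(g)\big)\longrightarrow0.$$
Since each $\Phi_\alpha$ is compact, $\psi(\Gamma)$ is totally bounded in $L^2$.

The representation of $\Gamma$ by left multiplication on $fL^2(M_k(M))$ then has relatively compact orbits. It is therefore a direct sum of finite-dimensional representations. In each of them $z$ acts as $e^{2\pi i\theta}$, which is impossible.

(b) Suppose that $M$ carries uncountably many $\theta$. For uncountably many of them we can use the same $k$ and the same lower bound $\|f\|_2\ge b>0$. Since $L^2(M_k(M))$ is separable, for any $\zeta>0$ there are two distinct values $\theta,\theta'$ whose data satisfy
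$$\|f-f'\|_2\le\zeta,\qquad\|\psi(s_j)-\psi'(s_j)\|_2\le\zeta\quad\text{for all }j.$$
Let $\Gamma$ act on $fL^2(M_k(M))f'$ by $\xi\mapsto\psi(g)\xi\psi'(g)^*$. The vector $ff'$ has norm at least $b-\zeta$, and each generator moves it by at most $2\zeta$. For small $\zeta$, inequality (2) gives a non-zero invariant vector. But $z$ acts on this space as $e^{2\pi i(\theta-\theta')}\ne1$. ∎

### 3.2. The quartic model

Take $n=2d$ and $y_j=x_{2j-1}+\sqrt{-1}\,x_{2j}$. Put
$$V=H(y)+L(c-d)^2.$$
This polynomial has degree four, and it is confining with $h=2$ when $L$ is large.

We have $c=\frac12\sum_j(y_j^*y_j+y_jy_j^*)$, which equals $d$ when the $y_j$ are unitary. So the real and imaginary parts of the matrices $\pi_p(s_j)$ form a ground state, with $R_0=1$.

### 3.3. The Temperley–Lieb model

Here the representation has to be recovered from loop observables of two matrices. Fix $m=\max(d,3)$ and $k=4m$. Let $\pi$ be an irreducible representation of $\Gamma$ of dimension $N$. Put $u_a=\pi(s_a)$ for $a\le d$, and $u_a=1$ for $d<a\le m$.

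Let $F_0$ be the unitary $m\times m$ Fourier matrix, and let $D=\operatorname{diag}(u_1,\dots,u_m)$. Define
$$F=\frac12\begin{pmatrix}F_0+D&F_0-D\\F_0-D&F_0+D\end{pmatrix},\qquad X_1^0=\frac1{\sqrt2}\begin{pmatrix}1&F\\F^*&-1\end{pmatrix},$$
$$X_2^0=\operatorname{diag}(1,2,\dots,k)\otimes1,\qquad X_i^0=0\quad(i\geq3).$$
The $X_i^0$ belong to $M_k(\mathbb C)\otimes M_N(\mathbb C)$. The matrix $F$ is conjugate to $F_0\oplus D$, so it is unitary and $(X_1^0)^2=1$.

Call a matrix depending on $\pi$ *observable* if it equals $P(X^0)$ for some $P\in\mathrm{TL}_n$ that does not depend on $\pi$. Observable matrices form a $*$-algebra. We claim that it contains $M_k(\mathbb C)\otimes1$ and every $1\otimes u_a$.

First, $c(X^0)=1+(X_2^0)^2$ has the distinct eigenvalues $1+a^2$, for $1\le a\le k$. So the diagonal block projections $e_a$ are observable.

Next, the diagonal blocks of $X_1^0$ are the scalars $\pm2^{-1/2}$. Therefore
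$$\Big(\sum_iX_i^0e_aX_i^0\Big)e_a=\pm2^{-1/2}X_1^0e_a+a^2e_a.$$
Hence every block $e_bX_1^0e_a$ is observable.

The blocks of $F$ whose row and column indices differ modulo $m$ are non-zero scalars. Since $m\ge3$, they connect all $k$ indices. Their products give all the matrix units of $M_k(\mathbb C)\otimes1$.

Finally, the $(a,a)$ block of $F$ is $\frac12\big(F_0(a,a)+u_a\big)$. Using the matrix units, we conclude that $1\otimes u_a$ is observable. This proves the claim.

Now replace $\Gamma$ by $\Gamma'=S_{k+1}\times\Gamma$, which is again finitely presented and Kazhdan. Let $\pi'$ be the tensor product of the standard $k$-dimensional representation of $S_{k+1}$ with $\pi$. It is irreducible. By the claim, the image under $\pi'$ of each generator of $\Gamma'$ is $y_j(X^0)$ for a fixed $y_j\in\mathrm{TL}_n$.

Let $H'$ be the polynomial of §2.1 for $\Gamma'$, and put
$$V=H'(y)+\prod_{a=1}^k(c-1-a^2)^{2r}\ \in\ \mathrm{TL}_n.$$
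Choose $r$ so large that the product has larger degree than $H'(y)$. Then $V$ is confining, and $X^0$ is a ground state with $R_0=k$. An algebra that carries $\theta$ for $\Gamma'$ also carries it for $\Gamma$, by restriction.

### 3.4. Proof of Theorems 1 and 2

Apply Proposition 4 to either model, with the ground states built from the $\pi_p$. The threshold $t_0$ does not depend on $\theta$. This gives the convergence in Theorem 2.

Let $\tau_\theta$ be any value of the limit satisfying the two conclusions of the proposition. It solves (1), so $M_\theta$ is a II₁ factor by [Da10]. This factor carries $\theta$. In the Temperley–Lieb model, so does the subalgebra generated by $\mathrm{TL}_n$, because it contains the $y_j$.

Statements (a) and (b) of Theorem 1 now follow from Lemma 8. In particular, each isomorphism class contains $M_\theta$ for only countably many $\theta$. ∎

## 4. From wells to continuous potentials

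We prove Theorem 3. Let $\tau$ be a law in the support of the limit in Theorem 2, and choose $K$ larger than the norms of the $x_i$ in $W^*(\tau)$. The tracial states of $\mathfrak A_K$ form a metrizable Choquet simplex $\Delta$, whose extreme points are the factor traces.

For $\sigma\in\Delta$, put
$$s(\sigma)=\inf_{O\ni\sigma}\ \limsup_{N\to\infty}\frac1{N^2}\log\gamma_N\big(\|X\|\le K,\ \tau_X\in O\big),$$
where $O$ ranges over neighborhoods of $\sigma$. This function is upper semicontinuous and at most $0$. Up to a continuous term, it is Voiculescu's microstates free entropy with cutoff $K$.

We use two known facts about that entropy. For $n\ge2$, finite entropy implies that the law generates a factor [Vo96]. Also, the entropy is unchanged when a cutoff larger than the norms of the variables is removed [BB03].

By the first fact, $s=-\infty$ off the extreme points of $\Delta$. Every neighborhood of $\tau$ has $\nu_l$-probability bounded below as $l\to\infty$, and $\nu_l\le e^{C_tN_l^2}\gamma_{N_l}$ by Lemma 6. The second fact therefore gives $s(\tau)>-\infty$. In particular, $\tau$ is extreme.

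Define two functions on $\Delta$ by
$$f=\max\{s,\ s(\tau)-1\},\qquad g=s(\tau)\,\mathbf 1_{\{\tau\}}.$$
At every non-extreme point, $f$ takes its minimum value and $g$ takes its maximum value. So $f$ is convex and $g$ is concave. Moreover $f$ is upper semicontinuous, $g$ is lower semicontinuous, and $f\le g$.

Edwards' separation theorem gives a continuous affine function between $f$ and $g$ [Al71, Chapter II]. Every extreme point of a metrizable simplex is exposed [Al71, Chapter II], so we may add a non-negative continuous affine function vanishing only at $\tau$. The sum has the form $\sigma\mapsto\sigma(W)$ for a self-adjoint $W\in\mathfrak A_K$ [CP79]. By construction,
$$s(\sigma)-\sigma(W)\le0,\qquad\text{with equality only at }\sigma=\tau.$$

Let $O$ be an open neighborhood of $\tau$. By compactness and upper semicontinuity, there is $b>0$ such that, for all large $N$,
$$\int_{\|X\|\le K,\ \tau_X\notin O}e^{-N^2\tau_X(W)}\,d\gamma_N\le e^{-bN^2}.$$
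On the other hand, $s(\tau)=\tau(W)$. A diagonal argument over a basis of neighborhoods of $\tau$ gives a sequence of sizes along which the integral over $\{\|X\|\le K\}$ is at least $e^{-o(N^2)}$. Along this sequence, the normalized measures give mass tending to one to $\{\tau_X\in O\}$. ∎

## Appendix. Moment bounds for confining potentials

Let $V=Lc^h+U$ be confining, and let $t\ge1$. Put
$$P_i=x_ic^k+c^kx_i,\qquad\mathcal Y_k=\operatorname{Re}\sum_iY_{i,P_i}.$$

**Lemma 9.** *(a) There is $C\ge1$, depending only on $V$ and $n$, such that for every Hermitian tuple $X$ and every $k\ge0$,*
$$m_{2k+2h}\le C\sum_{a=0}^{2k}m_am_{2k-a}+C^{k+1}-\frac{2}{thL}\,\mathcal Y_k. \tag{5}$$

*(b) There is $R$ with the following property. If, along a sequence of tuples, every $m_r$ has a finite limit and every $\mathcal Y_k$ tends to zero, then $\lim m_r\le R^r$ for all $r$.*

*Proof.* (a) Since $x_i^2\le c$, Hölder's inequality gives $|\operatorname{tr}w|\le m_r$ for every product $w$ of letters and cups of total degree $r$.

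Each of $\partial_i(x_ic^k)$ and $\partial_i(c^kx_i)$ is a sum of $2k+1$ tensors $w_1\otimes w_2$ of such products, one for each degree $a=0,\dots,2k$ of $w_1$. Thus
$$\Big|\sum_i\operatorname{tr}\otimes\operatorname{tr}(\partial_iP_i)\Big|\le2n\sum_{a=0}^{2k}m_am_{2k-a}.$$
Also $\sum_i\operatorname{tr}(P_ix_i)=2m_{2k+2}\ge0$.

We have $D_ic^h=h(x_ic^{h-1}+c^{h-1}x_i)$ and $\operatorname{tr}(x_ic^kx_ic^{h-1})\ge0$. Hence
$$\sum_i\operatorname{tr}(P_iD_ic^h)\ge2h\,m_{2k+2h}.$$
A monomial $q$ of degree $r$ satisfies $\big|\sum_i\operatorname{tr}(P_iD_iq)\big|\le2r\,m_{2k+r}$. So the part of $U$ of degree $2h$ contributes at most $hL\,m_{2k+2h}$ in absolute value.

For $r<2h$ and $\lambda\ge1$, we have
$$m_{2k+r}\le\lambda^{-1}m_{2k+2h}+\lambda^{2k+2h}.$$
Choosing $\lambda$ large absorbs the remaining terms of $U$. We obtain, for a constant $C_1$,
$$\operatorname{Re}\sum_i\operatorname{tr}(P_iD_iV)\ge\tfrac12hL\,m_{2k+2h}-C_1^{k+1}.$$
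Inserting these bounds in the definition of $\mathcal Y_k$ gives (5).

(b) Put $b_r=\max\{1,\lim m_r\}$. This sequence is non-decreasing, and (5) gives
$$b_{2k+2h}\le C\sum_{a=0}^{2k}b_ab_{2k-a}+C^{k+1}. \tag{6}$$
We show by induction that $b_r\le R^r/(r+1)^2$ when $R$ is large. For $r\le2h$, this follows from $b_0=1$ and $b_{2h}\le2C$.

For $r>2h$, choose $k$ with $2k+2h\in\{r,r+1\}$. Then $2k\le r-3$ and $2k+2\ge(r+1)/(2h)$. We also have
$$\sum_{a=0}^{2k}\frac1{(a+1)^2(2k-a+1)^2}\le\frac7{(2k+2)^2}.$$
So (6) and the induction hypothesis give
$$b_r\le\frac{28h^2C\,R^{r-3}}{(r+1)^2}+C^r\le\frac{R^r}{(r+1)^2},$$
provided $R$ is large in terms of $C$ and $h$. ∎
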